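\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{\LARGE\bf Multiplicity and gap-bifurcation\\ for periodic Choquard equations by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small {\bf Abstract:} Let $(a,b)$ be a spectral gap of a periodic Schr\"odinger operator $-\Delta+V$ on $\R^N$, $N\geq3$. Luo, Ruf and Tarsi showed that the Choquard equation
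\[
-\Delta u+V(x)u=(I_\alpha*|u|^p)|u|^{p-2}u+\lambda u,\qquad \tfrac{N+\alpha}{N}<p<\tfrac{N+\alpha}{N-2},
\]
has infinitely many geometrically distinct solutions for every $\lambda\in[a,b)$, and they described the bifurcation from $b$. We give a short proof of these results. A convex minimization turns the equation into a fixed point problem for an odd map which lowers the energy. We iterate this map and apply the Borsuk--Ulam theorem on the boundary of the basin of attraction of zero. The argument needs no linking theorem, deformation, index theory or splitting of Palais--Smale sequences. It treats $\lambda=a$ together with the interior of the gap, and it gives the rates of bifurcation for each member of an infinite sequence of solutions.
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns the real solutions of the problem
\begin{equation}\label{Ch}
\left\{
\begin{aligned}
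&-\Delta u+V(x)u=(I_\alpha*|u|^p)|u|^{p-2}u+\lambda u\quad\text{in }\R^N,\\
&u(x)\to0\quad\text{as }|x|\to\infty,
\end{aligned}
\right.
\end{equation}
where $V$ is periodic and $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Riesz potential, with its usual normalizing constant $A_\alpha>0$. Throughout,
\begin{equation}\label{range}
N\geq3,\qquad 0<\alpha<N,\qquad \frac{N+\alpha}{N}<p<\frac{N+\alpha}{N-2}.
\end{equation}
For $N=3$, $\alpha=p=2$ and constant $V$ this is the Choquard--Pekar equation of polaron theory, studied by Lieb \cite{Lieb}. The survey \cite{MS2} describes its history. A periodic potential brings two difficulties. The energy is strongly indefinite when $\lambda$ lies in a spectral gap, and the lattice translations destroy compactness.

For \emph{local} nonlinearities, bifurcation into gaps was studied by K\"upper and Stuart \cite{KS}, by Heinz, K\"upper and Stuart \cite{HKS} and by Troestler \cite{T}. Infinitely many solutions were found by Coti Zelati and Rabinowitz \cite{CZR} below the spectrum, by Kryszewski and Szulkin \cite{KrS} inside a gap, and by Bartsch and Ding \cite{BD} at the lower end of a gap; see also \cite{M}. The proofs in the indefinite case that we know of follow two routes. The first combines a decomposition of Palais--Smale sequences with deformations adapted to a weak topology and with a pseudo-index. Its recent form is in \cite{BBS}, surveyed in \cite{Bi}. The second, due to Szulkin and Weth \cite{SW}, identifies the Nehari--Pankov manifold with a sphere, and then uses a pseudo-gradient flow, a deformation lemma and minimax values defined by the genus.

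For the \emph{nonlocal} equation, existence in a gap goes back to Buffoni, Jeanjean and Stuart \cite{BJS}, and multiplicity to Ackermann \cite{A}; see also \cite{QRT}. Luo, Ruf and Tarsi \cite{LRT} followed the first route and studied the dependence on $\lambda$, under these assumptions:
\begin{itemize}
\item[$(V_1)$] $V$ is continuous and $\Z^N$-periodic;
\item[$(V_2)$] there are points $a<0<b$ of the spectrum $\sigma(-\Delta+V)$ such that $(a,b)$ does not meet it.
\end{itemize}
Our aim is a simpler proof of their three theorems. We assume \eqref{range}, $(V_1)$ and $(V_2)$ from now on, and we write
\[
Q_\lambda(u)=\int|\nabla u|^2+(V-\lambda)u^2,\qquad J(u)=\int(I_\alpha*|u|^p)|u|^p,\qquad
\Phi_\lambda=\frac12Q_\lambda-\frac1{2p}J .
\]

\begin{definition}
The orbit of $u$ is $\Orb(u)=\{u(\cdot+m):m\in\Z^N\}$. Solutions with different orbits are called geometrically distinct.
\end{definition}

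\begin{theorem}\label{th1}
For every $\lambda\in(a,b)$, problem \eqref{Ch} has a sequence $(u_{\lambda,k})_{k\geq1}$ of nontrivial, pairwise geometrically distinct solutions in $H^1(\R^N)$.
\end{theorem}

\begin{definition}
We call $\lambda$ a gap-bifurcation point if there are $\lambda_n\notin\sigma(-\Delta+V)$ with $\lambda_n\to\lambda$, and nontrivial solutions $u_n$ of \eqref{Ch} with parameter $\lambda_n$, such that $\|u_n\|_{H^1}\to0$.
\end{definition}

\begin{theorem}\label{th2}
The solutions in Theorem \ref{th1} can be chosen so that, for every fixed $k$,
\[
0<\Phi_\lambda(u_{\lambda,k})=O\Big((b-\lambda)^{\frac{2p-Np+N+\alpha}{2p-2}}\Big),\qquad
\|u_{\lambda,k}\|_{H^1}=O\Big((b-\lambda)^{\frac{2-Np+N+\alpha}{4p-4}}\Big)
\]
as $\lambda\to b^-$. Thus the energies tend to $0$, and $b$ is a gap-bifurcation point if $p<1+\frac{2+\alpha}{N}$. For all $p$ in \eqref{range}, there is no gap-bifurcation point in $[a,b)$.
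\end{theorem}

In \cite{LRT} these rates are derived for one solution, the one given by the linking theorem. Here they hold for every $k$, with constants depending on $k$.

\begin{theorem}\label{th3}
For $\lambda=a$, problem \eqref{Ch} has infinitely many geometrically distinct solutions in $H^2_{loc}(\R^N)$.
\end{theorem}

The idea is as follows. Maximizing the energy over the negative spectral subspace leaves a functional $F(w)=\frac12\|w\|^2-G(w)$ on the positive one, and $G$ is convex. Because of this, the gradient $T$ of $G$ satisfies
\[
F(Tw)\leq F(w)-\tfrac12\|Tw-w\|^2 .
\]
So the iterates of $T$ can replace a flow, and nothing has to be constructed. Let $Z$ be a $k$-dimensional subspace, and suppose that there are fewer than $k$ nonzero fixed points below the level $\max_ZF$, up to translation and sign. Then the iterates of each point on the boundary of the basin of $0$ in $Z$ converge to a nonzero fixed point. Sorting the points by their limits contradicts the Borsuk--Ulam theorem. This count (Proposition \ref{count}) gives the solutions in all three theorems.

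Most of the ingredients have a history. The reduction was used for this equation in \cite{BJS}. The iteration and its descent inequality are those of the difference-of-convex algorithm in optimization \cite{PL}. Lemma \ref{pairs} and the convergence of the iterates adapt the discreteness argument of \cite{SW}, which descends from \cite{CZR,BD}; a similar criterion for sequences with small steps is due to Ostrowski \cite{O}. Boundaries of basins of attraction are a known tool for descending flows \cite{LS}. Completing the negative subspace at $\lambda=a$ is an idea of \cite{BD}, carried out with the Coulomb norm in \cite{LRT}. Truncated Bloch waves are used as test functions in \cite{HKS,T,LRT}. What we have not seen elsewhere is the proof of Proposition \ref{count} by iteration, and its use on the whole of $[a,b)$. No result of \cite{LRT} is assumed.

Section 2 defines the map $T$. Section 3 contains the counting argument, and Section 4 the proof of Theorem \ref{th2}. Section 5 proves regularity and decay, and finishes the case $\lambda=a$. Section 6 comments on the limit $\lambda\to a^+$.

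\medskip\noindent Our notation is as follows.
\begin{itemize}
\item $|\cdot|_s$ is the norm of $L^s=L^s(\R^N)$, $s'$ is the conjugate exponent, and $\int$ means $\int_{\R^N}$.
\item $B_R(x)$ is the ball of radius $R$ centred at $x$, and $c,C$ are positive constants.
\item $2^*=\frac{2N}{N-2}$ and $q=\frac{2Np}{N+\alpha}$. By \eqref{range}, $2<q<2^*$ and $1<p<q$.
\item $S_\lambda=-\Delta+V-\lambda$ and $f(u)=(I_\alpha*|u|^p)|u|^{p-2}u$.
\end{itemize}

\section{The functional framework}

Besides interior elliptic estimates, we use the following standard facts.
\begin{itemize}
\item[(a)] The measurable functions with $J(u)<\infty$ form a uniformly convex Banach space $\Q$, the Coulomb space, with norm $\|u\|_\Q=J(u)^{1/2p}$ \cite[Section 2]{MMVS}. (The map $u\mapsto I_{\alpha/2}(x-y)^{1/p}u(y)$ embeds it isometrically in $L^{2p}_x(L^p_y)$.) The Hardy--Littlewood--Sobolev and Sobolev inequalities \cite{LL} give $\|u\|_\Q\leq C|u|_q\leq C\|u\|_{H^1}$.
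\item[(b)] Lions' lemma \cite[Lemma 1.21]{Willem}, with Rellich's theorem: if $(y_n)$ is bounded in $H^1$ and $|y_n|_q\not\to0$, then, for suitable $m_n\in\Z^N$, a subsequence of $y_n(\cdot+m_n)$ has a nonzero weak limit.
\item[(c)] The Borsuk--Ulam theorem \cite[\S4]{De}: if $\Omega$ is a bounded, symmetric, open neighbourhood of $0$ in $\R^k$ and $l<k$, every odd continuous map $\partial\Omega\to\R^l$ has a zero.
\item[(d)] Floquet theory \cite{Ku,Th}: $\sigma(-\Delta+V)$ is a locally finite union of closed intervals of positive length. For each $\mu$ in it, there are $\xi\in\R^N$ and a nonzero complex function $\psi\in H^2_{loc}\cap C^1$ with $S_\mu\psi=0$ and $\psi(x+m)=e^{i\xi\cdot m}\psi(x)$ for $m\in\Z^N$.
\end{itemize}

\subsection{The nonlocal term}

Since $I_\alpha(y-z)\geq cR^{\alpha-N}$ for $y,z\in B_R(x)$, every $u\in\Q$ satisfies
\begin{equation}\label{ball}
\int_{B_R(x)}|u|^p\leq CR^{\frac{N-\alpha}2}\Big(\int_{B_R(x)}(I_\alpha*|u|^p)|u|^p\Big)^{1/2}\leq CR^{\frac{N-\alpha}2}\|u\|_\Q^p .
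\end{equation}
Summing over dyadic annuli, we get
\begin{equation}\label{tail}
\int_{|x-y|>R}I_\alpha(x-y)|u(y)|^p\,dy\leq CR^{-\frac{N-\alpha}2}\|u\|_\Q^p .
\end{equation}
By dominated convergence, the derivative of $\frac1{2p}J$ at $u\in\Q$ in the direction $h\in\Q$ is $\int f(u)h$. As $J=\|\cdot\|_\Q^{2p}$, the triangle inequality and (a) give
\begin{equation}\label{fbound}
\Big|\int f(u)h\Big|\leq\|u\|_\Q^{2p-1}\|h\|_\Q,\qquad |f(u)|_{q'}\leq C\|u\|_\Q^{2p-1}.
\end{equation}

\begin{lemma}\label{fcont}
Let $(u_n)$ be bounded in $\Q$ and $u\in\Q$. If $u_n\to u$ in $L^p_{loc}$, then $f(u_n)\wto f(u)$ in $L^{q'}$. If $u_n\to u$ in $\Q$, then $f(u_n)\to f(u)$ in $L^{q'}$.
\end{lemma}

\begin{proof}
We may pass to subsequences. In both cases $|u_n|^p\to|u|^p$ in $L^1_{loc}$, by \eqref{ball}. The kernel $I_\alpha$ is integrable on $B_R(0)$, and the rest of the convolution is uniformly small for large $R$ by \eqref{tail}. Hence $I_\alpha*|u_n|^p\to I_\alpha*|u|^p$ in $L^1_{loc}$, and we may assume $f(u_n)\to f(u)$ a.e. With \eqref{fbound} this gives weak convergence. In the second case we may also assume $\sum\|u_n-u\|_\Q<\infty$. Then $U=|u|+\sum|u_n-u|\in\Q$ and $|f(u_n)|\leq f(U)\in L^{q'}$, so dominated convergence applies.
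\end{proof}

\subsection{The splitting for $\lambda\in[a,b)$}

Let $P^\pm$ be the spectral projections of $-\Delta+V$ for the positive and negative half-lines. Put $u^\pm=P^\pm u$ and $E^\pm=P^\pm H^1$. The operator is bounded below, so $E^-=P^-L^2\subset H^2$, the norms of $L^2$ and $H^1$ are equivalent on $E^-$, and $P^\pm$ are bounded on $H^1$.

Fix $\lambda\in[a,b)$. We give $E^+$ the norm $\|w\|=Q_\lambda(w)^{1/2}$ and the corresponding inner product $(\cdot,\cdot)$. This norm is equivalent to that of $H^1$. Indeed $\|w\|^2\geq(b-\lambda)|w|_2^2$ and $|\nabla w|_2^2\leq\|w\|^2+C|w|_2^2$, so
\begin{equation}\label{coerc}
\|w\|^2\geq c\,(b-\lambda)\|w\|_{H^1}^2\qquad(w\in E^+),
\end{equation}
with $c$ independent of $\lambda$. The operator $A=|S_\lambda|^{1/2}P^-$ is bounded and self-adjoint on $L^2$, and
\[
Q_\lambda(u)=\|u^+\|^2-|Au|_2^2\quad(u\in H^1),\qquad |Av|_2^2\geq(\lambda-a)|v|_2^2\quad(v\in E^-).
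\]
The last bound is empty at $\lambda=a$. To include this case, we let
\[
Y=\text{the closure of }\{(v,Av):v\in E^-\}\text{ in }\Q\times L^2 .
\]
This is a reflexive space. If $\lambda>a$, the last bound shows that taking the closure adds nothing.

\begin{lemma}\label{Y}
Let $w\in E^+$, $(v,g)\in Y$ and $u=w+v$. Then
\begin{gather}
\int u\,S_\lambda\varphi=(w,\varphi^+)-\int g\,A\varphi\qquad\text{for all }\varphi\in C_0^\infty,\label{weak}\\
\sup_x\|v\|_{H^1(B_1(x))}\leq C(\|v\|_\Q+|g|_2).\label{loc}
\end{gather}
Moreover, $u=0$ implies $w=0$.
\end{lemma}

\begin{proof}
By density and \eqref{ball}, it suffices to prove \eqref{weak} and \eqref{loc} for $v\in E^-$ and $g=Av$. Then $S_\lambda v=-Ag$, which gives \eqref{weak}. Let $X<\infty$ be the left side of \eqref{loc}, and let $X_0=\sup_x|v|_{L^2(B_1(x))}$. Caccioppoli's inequality for $\Delta v=(V-\lambda)v+Ag$ gives $X\leq C(X_0+|g|_2)$. For every $\delta>0$, Ehrling's inequality for $H^1\subset L^2\subset L^1$ on a unit ball and \eqref{ball} give $X_0\leq\delta X+C_\delta\|v\|_\Q$. A small $\delta$ yields \eqref{loc}.

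Finally, if $u=0$, the right side of \eqref{weak} vanishes on $C_0^\infty$, hence on $H^1$. Taking $\varphi=w$ gives $\|w\|^2=0$.
\end{proof}

\subsection{The reduction}

For $w\in E^+$ define
\begin{equation}\label{G}
G(w)=\min_{(v,g)\in Y}\Big\{\frac12|g|_2^2+\frac1{2p}J(w+v)\Big\},\qquad F(w)=\frac12\|w\|^2-G(w).
\end{equation}
Thus $F(w)=\sup_{v\in E^-}\Phi_\lambda(w+v)$. The expression in braces is continuous, strictly convex and coercive on $Y$, so it has a unique minimizer $(v(w),g(w))$. Put $u(w)=w+v(w)$. By convexity and density, the minimizer is the only element of $Y$ satisfying
\begin{equation}\label{EL}
\int g\,A\varphi+\int f(w+v)\varphi=0\qquad\text{for all }\varphi\in E^-.
\end{equation}
This identity extends to all pairs in $Y$ in place of $(\varphi,A\varphi)$. We define $T:E^+\to E^+$ by
\begin{equation}\label{T}
(Tw,h)=\int f(u(w))\,h\qquad\text{for all }h\in E^+.
\end{equation}
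By uniqueness, the maps $w\mapsto u(w)$ and $T$ are odd and commute with integer translations, and $F$ is even and translation invariant. The map $w\mapsto u(w)$ is injective, by the last assertion of Lemma \ref{Y} applied to a difference.

\begin{lemma}\label{Tprop}
Let $w\in E^+$ and $u=u(w)$.
\begin{itemize}
\item[$(i)$] $F(Tw)\leq F(w)-\frac12\|Tw-w\|^2$.
\item[$(ii)$] $\|u\|_\Q\leq\|w\|_\Q$ and $\|Tw\|\leq C\|u\|_\Q^{2p-1}\leq C\|w\|^{2p-1}$.
\item[$(iii)$] $(Tw,w)=J(u)+|g(w)|_2^2$, and so $F(w)+\frac12(Tw-w,w)=\frac{p-1}{2p}J(u)$.
\item[$(iv)$] If $w_n\wto w$, then $u(w_n)\wto u$ in $\Q$ and $Tw_n\wto Tw$. Also, $T$ and $F$ are continuous.
\item[$(v)$] If $Tw=w$, then $S_\lambda u=f(u)$ in the sense of distributions.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v=v(w)$ and $g=g(w)$.

$(i)$ For $w'\in E^+$, convexity and \eqref{EL} give
\[
G(w')-G(w)\geq\int g\,(g(w')-g)+\int f(u)(u(w')-u)=(Tw,w'-w).
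\]
With $w'=Tw$, we get $F(w)-F(Tw)\geq\frac12\|w\|^2-\frac12\|Tw\|^2+(Tw,Tw-w)=\frac12\|Tw-w\|^2$.

$(ii)$ Compare with the pair $(0,0)$ in \eqref{G}, and use \eqref{fbound}.

$(iii)$ We have $(Tw,w)=\int f(u)(u-v)$, and $\int f(u)v=-|g|_2^2$ by \eqref{EL}.

$(iv)$ Since $G(w_n)\leq\frac1{2p}J(w_n)$ is bounded, a subsequence of $(v(w_n),g(w_n))$ converges weakly to some $(\bar v,\bar g)\in Y$. By \eqref{loc} and Rellich's theorem, $u(w_n)\to w+\bar v$ in $L^p_{loc}$. Lemma \ref{fcont} lets us pass to the limit in \eqref{EL}, so $(\bar v,\bar g)=(v,g)$ and the whole sequence converges. Passing to the limit in \eqref{T} gives $Tw_n\wto Tw$.

If $w_n\to w$, comparison with $(v,g)$ gives $\limsup G(w_n)\leq G(w)$. Both terms in \eqref{G} are weakly lower semicontinuous, so $|g(w_n)|_2\to|g|_2$ and $\|u(w_n)\|_\Q\to\|u\|_\Q$. Hence $F(w_n)\to F(w)$, and $u(w_n)\to u$ in $\Q$ by uniform convexity. Lemma \ref{fcont} gives $Tw_n\to Tw$.

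$(v)$ By \eqref{T} and \eqref{EL}, the right side of \eqref{weak} equals $\int f(u)\varphi^++\int f(u)\varphi^-$.
\end{proof}

\section{Existence of solutions for $\lambda\in[a,b)$}

We keep $\lambda\in[a,b)$ fixed and count the points of
\[
K_d=\{w\in E^+:\ Tw=w,\ F(w)\leq d\}.
\]

\begin{lemma}\label{geom}
If $Z\subset E^+$ is a finite-dimensional subspace, then $\{w\in Z:F(w)\geq0\}$ is bounded. In particular $F$ has a maximum on $Z$.
\end{lemma}

\begin{proof}
Suppose that $w_n\in Z$, $F(w_n)\geq0$ and $t_n=\|w_n\|\to\infty$. Then $|g(w_n)|_2^2+\frac1pJ(u(w_n))\leq t_n^2$. Along a subsequence, $w_n/t_n\to w\neq0$ and $g(w_n)/t_n\wto g$. Also $u(w_n)/t_n\to0$ in $\Q$, because $p>1$. Hence $v(w_n)/t_n\to-w$ and $(-w,g)\in Y$. This contradicts the last assertion of Lemma \ref{Y}.
\end{proof}

\begin{lemma}\label{pairs}
Let $(w_n)$ and $(w_n')$ be sequences in $\{F\leq d\}$ such that
\[
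Tw_n-w_n\to0,\qquad Tw_n'-w_n'\to0,\qquad\|w_n-w_n'\|\to\rho>0 .
\]
Then there are $z,z'\in K_d$ with $0<\|z-z'\|\leq\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{Tprop}$(iii)$, $J(u(w_n))\leq C(1+\|w_n\|)$. Then $(ii)$ gives
\[
\|w_n\|\leq\|Tw_n\|+o(1)\leq C(1+\|w_n\|)^{1-\frac1{2p}}.
\]
So $(w_n)$ is bounded, and so is $(w_n')$. Put $y_n=w_n-w_n'$. By \eqref{T} and \eqref{fbound},
\[
\|y_n\|^2=(Tw_n-Tw_n',y_n)+o(1)\leq C|y_n|_q+o(1),
\]
so $|y_n|_q\not\to0$. By (b), after translating $w_n$ and $w_n'$ by the same $m_n\in\Z^N$ and taking a subsequence, $w_n\wto z$ and $w_n'\wto z'$ with $z\neq z'$. Clearly $\|z-z'\|\leq\rho$. By $(iv)$, $Tz=z$, and by $(iii)$ and $(iv)$,
\[
F(z)=\tfrac{p-1}{2p}J(u(z))\leq\liminf\tfrac{p-1}{2p}J(u(w_n))=\liminf F(w_n)\leq d .
\]
The same holds for $z'$.
\end{proof}

\begin{proposition}\label{count}
Let $Z\subset E^+$ be a subspace of dimension $k\geq1$, and let $d=\max_ZF$. Then $K_d$ contains $k$ nonzero points, no two of which agree up to sign and integer translation.
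\end{proposition}

\begin{proof}
Otherwise $K_d\setminus\{0\}$ is the union of the orbits $\Orb(\pm z_1),\dots,\Orb(\pm z_l)$, with $l<k$. The orbits $\Orb(z_i)$ and $\Orb(-z_i)$ are disjoint, since a nonzero function in $L^2$ cannot equal minus one of its translates. For $z,z'\in E^+$ we have $\|z(\cdot+m)-z'\|^2\to\|z\|^2+\|z'\|^2$ as $|m|\to\infty$. As there are only finitely many orbits, there is $r>0$ such that
\begin{equation}\label{sep}
\|z-z'\|\geq r\qquad\text{for all distinct }z,z'\in K_d .
\end{equation}
Consider the closed, symmetric, $T$-invariant set
\[
M=\{w\in E^+:\ 0\leq F(T^nw)\leq d\ \text{ for all }n\geq0\}.
\]
For $w\in M$, the sequence $F(T^nw)$ decreases to a limit $F_\infty(w)$.

\medskip\noindent\emph{Step 1. For each $\rho\in(0,r)$ there is $\delta>0$ such that}
\begin{equation}\label{trap}
w\in M,\quad F(w)<F_\infty(w)+\delta\quad\Longrightarrow\quad\|T^nw-w\|\leq\rho\ \text{ for all }n .
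\end{equation}
If not, there are $w_j\in M$ with $\delta_j=F(w_j)-F_\infty(w_j)\to0$, each having a first iterate $w_j'$ with $\|w_j'-w_j\|>\rho$. By Lemma \ref{Tprop}$(i)$, every step $\|T^{n+1}w_j-T^nw_j\|$ is at most $\sqrt{2\delta_j}$. Hence $Tw_j-w_j\to0$, $Tw_j'-w_j'\to0$ and $\|w_j'-w_j\|\to\rho$. Lemma \ref{pairs} then contradicts \eqref{sep}.

\medskip\noindent\emph{Step 2. The iterates of each $w\in M$ converge.}
For any $\rho\in(0,r)$, \eqref{trap} applies to $T^nw$ when $n$ is large. So $(T^nw)$ is a Cauchy sequence. By continuity, its limit $L(w)$ lies in $K_d$ and $F(L(w))=F_\infty(w)$. The map $L$ is odd.

\medskip\noindent\emph{Step 3. If $w_j\to w$ in $M$ and $F_\infty(w_j)=F_\infty(w)$ for all $j$, then $L(w_j)=L(w)$ for large $j$.}
Take $\delta$ from Step 1 with $\rho=r/3$, and fix $n$ with $F(T^nw)<F_\infty(w)+\delta$. For large $j$, continuity gives $F(T^nw_j)<F_\infty(w_j)+\delta$ and $\|T^nw_j-T^nw\|<r/3$. Applying \eqref{trap} to $T^nw$ and $T^nw_j$, we get $\|L(w_j)-L(w)\|<r$. Now use \eqref{sep}.

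\medskip\noindent\emph{Step 4. Conclusion.}
Let $\Omega=\{w\in Z:T^nw\to0\}$. By Lemma \ref{Tprop}$(ii)$, $\|Tw\|\leq\frac12\|w\|$ on an open ball $U\subset E^+$ centred at $0$. Thus $\Omega=Z\cap\bigcup_nT^{-n}(U)$ is a symmetric open neighbourhood of $0$ in $Z$. For $w\in\Omega$, $F(T^nw)$ decreases to $F(0)=0$. Hence $\overline\Omega\subset M$, and $\Omega$ is bounded by Lemma \ref{geom}. Its boundary $\partial\Omega$ in $Z$ is nonempty and does not meet $\Omega$, so $L\neq0$ on it. Therefore
\[
\partial\Omega=\bigcup_{i=1}^l\big(D_i\cup(-D_i)\big),\qquad\text{where } D_i=\{w\in\partial\Omega:L(w)\in\Orb(z_i)\}.
\]
We discard the empty sets $D_i$. On $D_i\cup(-D_i)$ the function $F_\infty$ has the constant value $F(z_i)$, while $L(D_i)$ and $L(-D_i)$ are disjoint. By Step 3, no point of $D_i$ is a limit of points of $-D_i$. So the odd continuous function
\[
h_i(w)=\dist(w,-D_i)-\dist(w,D_i)
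\]
is positive on $D_i$ and negative on $-D_i$. The $h_i$ are the components of an odd continuous map without zeros from $\partial\Omega$ into a space of dimension less than $k$. This contradicts (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For each $k\geq1$ choose a subspace $Z_k\subset E^+$ of dimension $k$. Any choice will do here; for $\lambda$ near $b$ we take the subspaces of Lemma \ref{test} below. By Proposition \ref{count} we can choose, one after another, nonzero fixed points $w_k$ of $T$ with
\begin{equation}\label{level}
F(w_k)\leq\max_{Z_k}F,\qquad w_k\notin\Orb(\pm w_j)\quad\text{for }j<k .
\end{equation}
The functions $u_{\lambda,k}=u(w_k)$ solve the equation by Lemma \ref{Tprop}$(v)$. They are nontrivial and geometrically distinct, because $w\mapsto u(w)$ is injective and commutes with integer translations. So far $\lambda=a$ is allowed. If $\lambda>a$, then $v(w_k)\in E^-$, so $u_{\lambda,k}\in H^1$ and $\Phi_\lambda(u_{\lambda,k})=F(w_k)$. The condition at infinity follows from Lemma \ref{reg}, whose proof is independent of this section.
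\end{proof}

\section{Bifurcation from zero as $\lambda\to b^-$}

In this section the constants $c,C,C_k$ do not depend on $\lambda$, and only $C_k$ depends on $k$. We write
\[
\eps=b-\lambda,\qquad\theta=\frac{2p-Np+N+\alpha}{2p-2}.
\]
Note that $\theta>0$ by \eqref{range}, and that $\theta-1=\frac{2-Np+N+\alpha}{2p-2}$.

\begin{lemma}\label{test}
There is $\eps_0>0$ such that, for $0<\eps<\eps_0$ and every $k\geq1$, some $k$-dimensional subspace $Z_k\subset E^+$ satisfies $\max_{Z_k}F\leq C_k\eps^\theta$.
\end{lemma}

\begin{proof}
Take $\psi$ from (d) with $\mu=b$. Then $\psi$ and $\nabla\psi$ are bounded, and $|\psi|$ is periodic. Fix a real $\eta\in C_0^\infty(B_1(0))$ equal to $1$ on $B_{1/2}(0)$. Put $R=\eps^{-1/2}$ and $\eta_R=\eta(\cdot/R)$. For small $\eps$ we have $|\eta_R\psi|_2^2\geq2cR^N$. So the real or the imaginary part of $\psi$, call it $\chi$, satisfies $|\eta_R\chi|_2^2\geq cR^N$. Since $S_b\chi=0$,
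\[
S_b(\eta_R\chi)=-2\nabla\eta_R\cdot\nabla\chi-\chi\Delta\eta_R,\qquad Q_b(\eta_R\chi)=\int|\nabla\eta_R|^2\chi^2 .
\]
Let $W$ be spanned by $k$ integer translates of $\eta_R\chi$ with disjoint supports, all contained in a ball $D$ of radius $C_kR$. For $\zeta\in W$ and $t=|\zeta|_2$ we obtain
\begin{equation}\label{zeta}
|\zeta|_\infty\leq CR^{-N/2}t,\qquad|S_b\zeta|_2\leq C\sqrt\eps\,t,\qquad0\leq Q_b(\zeta)\leq C\eps t^2 .
\end{equation}
On $E^-$ we have $Q_b(v)\leq-(b-a)|v|_2^2$. Hence $W\cap E^-=\{0\}$, and $Z_k=P^+W$ has dimension $k$. It remains to bound $\Phi_\lambda(u)$ for $u=\zeta+v$ with $\zeta\in W$ and $v\in E^-$. We may assume $\Phi_\lambda(u)>0$.

For small $\eps$, \eqref{zeta} and Young's inequality give
\[
0\leq\tfrac1pJ(u)<Q_\lambda(u)=Q_b(\zeta)+2\int v\,S_b\zeta+Q_b(v)+\eps|u|_2^2\leq C\eps t^2-\tfrac{b-a}2|v|_2^2 .
\]
Thus $t>0$, $J(u)\leq C\eps t^2$ and, for small $\eps$, $|v|_2\leq t/2$. By \eqref{zeta}, H\"older's inequality and \eqref{ball},
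\[
\frac{t^2}2\leq\int u\zeta\leq CR^{-N/2}t\int_D|u|\leq C_k\,t\,R^{\frac N2-\frac{N+\alpha}{2p}}\|u\|_\Q .
\]
Therefore $t^{2p}\leq C_kR^{Np-N-\alpha}\eps t^2$, that is, $t^2\leq C_k\eps^{\theta-1}$. Finally $\Phi_\lambda(u)\leq C\eps t^2\leq C_k\eps^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\eps<\min\{\eps_0,b\}$, so that $\lambda>0$. Write $u=u_{\lambda,k}=w+v$ with $w=w_k$ and $v\in E^-$. By Lemma \ref{Tprop}$(iii)$, \eqref{level} and Lemma \ref{test},
\[
0<\tfrac{p-1}{2p}J(u)=\Phi_\lambda(u)\leq C_k\eps^\theta .
\]
This is the first estimate. Since $\lambda-a>|a|$, we have $\|v\|_{H^1}\leq C|Av|_2$. By \eqref{EL} and \eqref{fbound},
\[
|Av|_2^2=-\int f(u)v\leq CJ(u)^{1-\frac1{2p}}|Av|_2 .
\]
Hence $|Av|_2^2\leq CJ(u)^{2-\frac1p}\leq C_k\eps^\theta$, and $\|w\|^2=J(u)+|Av|_2^2\leq C_k\eps^\theta$. With \eqref{coerc} we get $\|u\|_{H^1}^2\leq C_k\eps^{\theta-1}$, which is the second estimate. The exponent is positive exactly when $p<1+\frac{2+\alpha}N$.

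Now let $u\in H^1$ be any nontrivial solution with $\lambda\in(a,b)$, and let $w=u^+$. Testing the equation with elements of $E^-$ gives \eqref{EL} for $(u^-,Au^-)$. So $u=u(w)$, and in particular $w\neq0$. Testing with $w$, and using \eqref{coerc}, \eqref{fbound} and Lemma \ref{Tprop}$(ii)$, we find
\begin{equation}\label{lower}
c\,(b-\lambda)\|w\|_{H^1}^2\leq\int f(u)w\leq\|u\|_\Q^{2p-1}\|w\|_\Q\leq C\|w\|_{H^1}^{2p}.
\end{equation}
As $P^+$ is bounded on $H^1$, it follows that $\|u\|_{H^1}^{2p-2}\geq c\,(b-\lambda)$. By (d), the spectrum contains an interval $[a-\delta,a]$ with $\delta>0$. Hence a sequence outside the spectrum which converges to a point of $[a,b)$ eventually lies in $(a,b)$ and stays away from $b$. No such point can be a gap-bifurcation point.
\end{proof}

\section{The case $\lambda=a$: regularity and decay}

Section 3 has already produced the solutions for $\lambda=a$. It remains to check their regularity and their behaviour at infinity. We do this for every $\lambda$ by the usual bootstrap (compare \cite{MS1}). It is carried out in the spaces $L^s_{ul}$ of functions with $\sup_x|u|_{L^s(B_1(x))}<\infty$, and in the spaces $W^{2,s}_{ul}$ defined in the same way. The interior estimate \cite[Theorem 9.11]{GT}, applied to mollifications, shows that $u\in W^{2,s}_{ul}$ whenever $u,\Delta u\in L^s_{ul}$ and $1<s<\infty$.

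\begin{lemma}\label{reg}
If $u\in\Q\cap L^{2^*}_{ul}$ satisfies $S_\lambda u=f(u)$ in the sense of distributions, then $u\in W^{2,s}_{ul}$ for all $s\in(1,\infty)$, and $u(x)\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $\sigma_0=1/2^*$. There is $\gamma>0$ such that, for all $\sigma\in[0,\sigma_0]$,
\begin{equation}\label{gain}
1>\kappa:=\sigma+\frac2N-2\gamma>\max\Big\{\sigma,\ (p-1)\sigma,\ (2p-1)\sigma-\frac\alpha N\Big\}.
\end{equation}
Indeed, these inequalities are affine in $\sigma$. With $\gamma=0$ they hold at $\sigma=0$, and they hold at $\sigma=\sigma_0$ because $p<\frac{N+\alpha}{N-2}<2^*$.

Suppose that $u\in L^{1/\sigma}_{ul}$ with $0<\sigma\leq\sigma_0$. Then $p\sigma<1$, and $\tau=\kappa-(p-1)\sigma$ exceeds $\max\{0,p\sigma-\alpha/N\}$. We use Young's inequality for the part of $I_\alpha$ in $B_1(0)$, and \eqref{tail} for the rest, to get $I_\alpha*|u|^p\in L^{1/\tau}_{ul}$. Hence $f(u)\in L^{1/\kappa}_{ul}$ by H\"older's inequality, and so $u\in W^{2,1/\kappa}_{ul}$. By Sobolev's embedding, $u\in L^{1/(\sigma-\gamma)}_{ul}$ if $\sigma>\gamma$, and $u\in L^\infty$ otherwise.

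Starting from $\sigma_0$, we reach $u\in L^\infty$ in finitely many steps. Then $f(u)\in L^\infty$ by \eqref{tail}. So $u\in W^{2,s}_{ul}$ for all $s\in(1,\infty)$, and $u$ is uniformly continuous. Since $J(u)<\infty$, the first inequality in \eqref{ball} gives $\int_{B_1(x)}|u|^p\to0$ as $|x|\to\infty$. Therefore $u(x)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Take the functions $u_{a,k}=u(w_k)\in\Q$ constructed in Section 3. They lie in $L^{2^*}_{ul}$ by \eqref{loc} and Sobolev's embedding. By Lemma \ref{reg}, they belong to $H^2_{loc}$ and tend to zero at infinity.
\end{proof}

\section{Final remarks}

We do not decide whether \eqref{Ch} has a nontrivial solution in $H^1$ for $\lambda=a$, a question raised in \cite{LRT}. It is shown there that, if it has none, the solutions blow up in $H^1$ as $\lambda\to a^+$. Their argument fits the present setting in a few lines. Let $u_n$ be nontrivial solutions with $\lambda_n\to a^+$, bounded in $H^1$. By \eqref{lower}, $\|u_n^+\|_{H^1}\geq c$, and then $\|u_n\|_\Q\geq c$. By (a) and (b), a subsequence of integer translates of $u_n$ has a nonzero weak limit in $H^1$. By Lemmas \ref{fcont} and \ref{reg}, this limit solves \eqref{Ch} with $\lambda=a$.

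\begin{thebibliography}{99}

\bibitem{A} N. Ackermann, \emph{On a periodic Schr\"odinger equation with nonlocal superlinear part}, Math. Z. \textbf{248} (2004), 423--443.

\bibitem{BD} T. Bartsch and Y. H. Ding, \emph{On a nonlinear Schr\"odinger equation with periodic potential}, Math. Ann. \textbf{313} (1999), 15--37.

\bibitem{BBS} F. Bernini, B. Bieganowski and D. Strzelecki, \emph{Multiplicity of critical orbits to nonlinear, strongly indefinite functionals with sign-changing nonlinear part}, arXiv:2410.13315.

\bibitem{Bi} B. Bieganowski, \emph{Ground states for strongly indefinite Schr\"odinger equations with competing nonlinearities}, arXiv:2606.25090.

\bibitem{BJS} B. Buffoni, L. Jeanjean and C. A. Stuart, \emph{Existence of a nontrivial solution to a strongly indefinite semilinear equation}, Proc. Amer. Math. Soc. \textbf{119} (1993), 179--186.

\bibitem{CZR} V. Coti Zelati and P. H. Rabinowitz, \emph{Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$}, Comm. Pure Appl. Math. \textbf{45} (1992), 1217--1269.

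\bibitem{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, second edition, Springer, Berlin, 1983.

\bibitem{HKS} H.-P. Heinz, T. K\"upper and C. A. Stuart, \emph{Existence and bifurcation of solutions for nonlinear perturbations of the periodic Schr\"odinger equation}, J. Differential Equations \textbf{100} (1992), 341--354.

\bibitem{KrS} W. Kryszewski and A. Szulkin, \emph{Generalized linking theorem with an application to a semilinear Schr\"odinger equation}, Adv. Differential Equations \textbf{3} (1998), 441--472.

\bibitem{Ku} P. Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{KS} T. K\"upper and C. A. Stuart, \emph{Bifurcation into gaps in the essential spectrum}, J. Reine Angew. Math. \textbf{409} (1990), 1--34.

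\bibitem{Lieb} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Studies in Appl. Math. \textbf{57} (1976/77), 93--105.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, second edition, American Mathematical Society, Providence, 2001.

\bibitem{LS} Z. Liu and J. Sun, \emph{Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations}, J. Differential Equations \textbf{172} (2001), 257--299.

\bibitem{LRT} H. Luo, B. Ruf and C. Tarsi, \emph{Bifurcation into spectral gaps for strongly indefinite Choquard equations}, arXiv:2205.02542.

\bibitem{M} J. Mederski, \emph{Solutions to a nonlinear Schr\"odinger equation with periodic potential and zero on the boundary of the spectrum}, Topol. Methods Nonlinear Anal. \textbf{46} (2015), 755--771.

\bibitem{MMVS} C. Mercuri, V. Moroz and J. Van Schaftingen, \emph{Groundstates and radial solutions to nonlinear Schr\"odinger--Poisson--Slater equations at the critical frequency}, Calc. Var. Partial Differential Equations \textbf{55} (2016); arXiv:1507.02837.

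\bibitem{MS1} V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. \textbf{265} (2013), 153--184.

\bibitem{MS2} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017), 773--813.

\bibitem{O} A. M. Ostrowski, \emph{Solution of Equations and Systems of Equations}, second edition, Academic Press, New York, 1966.

\bibitem{PL} T. Pham Dinh and H. A. Le Thi, \emph{Convex analysis approach to d.c. programming: theory, algorithms and applications}, Acta Math. Vietnam. \textbf{22} (1997), 289--355.

\bibitem{QRT} D. Qin, V. D. R\u{a}dulescu and X. Tang, \emph{Ground states and geometrically distinct solutions for periodic Choquard--Pekar equations}, J. Differential Equations \textbf{275} (2021), 652--683.

\bibitem{SW} A. Szulkin and T. Weth, \emph{Ground state solutions for some indefinite variational problems}, J. Funct. Anal. \textbf{257} (2009), 3802--3822.

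\bibitem{Th} L. E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

\bibitem{T} C. Troestler, \emph{Bifurcation into spectral gaps for a noncompact semilinear Schr\"odinger equation with nonconvex potential}, arXiv:1207.1052.

\bibitem{Willem} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}
\end{document}
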